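\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Arg{\operatorname{Arg}}
\def\Ima{\operatorname{Im}}
\def\Rea{\operatorname{Re}}
\begin{document}
\title{An elementary solution of Voros's quantization conditions,
with applications to entire functions and PT-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give short self-contained proofs of two theorems of A.~Eremenko, on
entire functions with radially distributed zeros and $1$-points, and on
positivity of $PT$-symmetric eigenvalues. Avila's theorem, on which the
first of them was based, is replaced by a finite-dimensional minimum
problem and an estimate for the tails of a series.
\vspace{.1in}

AMS Class: 30D20, 34M60, 81Q05.
\end{abstract}

\noindent
{\bf 1. Introduction.} Our purpose is to simplify the proofs of the
following results of Eremenko \cite{E}.
\vspace{.1in}

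\noindent
{\bf Theorem 1.} {\em Let $0<\alpha\leq\pi/3$ and
$L_j=\{te^{ij\alpha}:t\geq0\}$. Some entire function has infinitely many
zeros, all on $L_0$, and infinitely many $1$-points, all on
$L_1\cup L_{-1}$.}
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $m\geq4$ be real, and take the principal branch
of $(iz)^m$. If
$$-w''+(iz)^mw=\lambda w$$
has a non-trivial solution which tends to $0$ as $z\to\infty$ on both rays
$\arg z=-\pi/2\pm3\pi/(m+2)$, then $\lambda>0$.}
\vspace{.1in}

Theorem 1 goes back to a question of Gundersen. Bergweiler, Eremenko and
Hinkkanen \cite{BEH} showed that $\alpha<\pi/2$ is necessary, and found
examples for $\alpha=2\pi/n$ with integer $n\geq5$. The angles in
$(\pi/3,\pi/2)\setminus\{2\pi/5\}$ are listed as open in \cite{BE}, and
we do not treat them.

Theorem 2 is the second level of a conjecture of Bender, Boettcher and
Meisinger \cite{BBM}. The first level is due to Dorey, Dunning and Tateo
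\cite{DDT}. Shin \cite{Shin} obtained all levels for integer $m$ by
induction. Eremenko and Gabrielov \cite{EG} observed that his induction
also applies to real $m$ which are at least twice the level, and proved
that Theorem 2 fails for non-integer $m\in(1,4)$. For odd $m$, Ramond
\cite{R} has recently recast the induction in terms of cross-ratios.

The difficulty in Theorem 1 is to find an entire function $f$ of order
less than $1$, with negative zeros, which divides
$f(e^{2i\alpha}\lambda)+f(e^{-2i\alpha}\lambda)$, or a similar sum with
unimodular coefficients. The zeros of $f$ have to satisfy the
quantization conditions of Voros \cite{V}. Such functions have been
obtained from Sibuya's asymptotic theory of differential equations
\cite{Sib}, as in \cite{BEH}, or from Avila's theorem \cite{A}, as in
\cite{E}. Even the existence part of Avila's proof requires determining the
exact growth exponent of the zeros, constructing upper and lower barriers
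with this growth, and iterating between them.

The new point of this paper is that no asymptotic information is needed.
In section 2 we relax finitely many of Voros's equations to inequalities
and take a minimal solution, in the spirit of Perron's method. The
inequalities alone supply the bound needed to pass to the limit. This
gives existence only, whereas Avila also proves uniqueness and
convergence of Voros's iteration. We borrow from \cite{A} the use of
monotonicity, of scale invariance, and of a geometric progression as a
test sequence.

Section 3 is a shortened form of the reality argument of \cite{DDT} and
\cite{Shin}, in the abstract setting introduced in \cite{E}. Sections 2
and 3 together prove Theorem 1, and the only substantial result they
quote is Hadamard's factorization theorem. For Theorem 2 we keep the plan
of \cite{E}, and the gain is in the prerequisites: Sibuya's theory and
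the positivity theorem for the first level are replaced by one integral
equation and one integration by parts.
\vspace{.1in}

\noindent
{\bf 2. Voros's quantization conditions.}
\vspace{.1in}

Let $0<\alpha<\pi/2$ and $\omega=e^{i\alpha}$. The function
$$\varphi(t)=\Arg(1-\omega^{-2}t),\quad t\geq0,$$
has the bounded positive derivative $\sin2\alpha/|1-\omega^{-2}t|^2$.
Moreover $\varphi(0)=0$, $\varphi(1)=\pi/2-\alpha$ and $\varphi<\pi$.
Fix $\delta\in(0,1)$ such that $\varphi(t)\geq\pi\delta t$ on $[0,1]$.
Notice that any positive numbers $x_1,\ldots,x_k$ satisfy
\begin{equation}\label{gap}
\sum_{j=1}^k\varphi(x_j/x_k)\leq\pi(k-1)+\varphi(1)=\pi(k-1/2)-\alpha.
\end{equation}

\noindent
{\bf Lemma 1.} {\em There is a sequence $x_1>x_2>\ldots>0$ such that
$x_k=O(k^{-1-\delta})$ and}
\begin{equation}\label{voros}
\sum_{j=1}^\infty\varphi(x_j/x_k)=\pi(k-1/2),\quad k=1,2,\ldots.
\end{equation}

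{\em Proof.} Fix $n$ and consider the points of $[1,\infty)^n$ for which
\begin{equation}\label{ineq}
\sum_{j=1}^n\varphi(x_j/x_k)\leq\pi(k-1/2),\quad k=1,\ldots,n.
\end{equation}
They form a closed set. By (\ref{gap}) it contains the point
$x_j=q^{n-j}$ for large $q$, since the terms with $j>k$ tend to $0$ as
$q\to\infty$. Choose a point of this set with the least sum
$x_1+\ldots+x_n$.

Decreasing $x_k$ preserves all the inequalities except possibly the
$k$-th. Therefore the $k$-th is an equality whenever $x_k>1$. It follows
that $x_1\geq\ldots\geq x_n$. Indeed, if $x_{k+1}>x_k$, then the
$(k+1)$-st sum equals $\pi(k+1/2)$, and the $k$-th sum is even larger,
contrary to (\ref{ineq}). Dividing all $x_k$ by $x_1$, we obtain a
solution
$$1=x_1\geq\ldots\geq x_n>0$$
of (\ref{ineq}), with equality for every $k$ such that $x_k>x_n$.

Now put $r_k=x_k+\ldots+x_n$. Keeping only the terms with $j\geq k$ in
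(\ref{ineq}), we get
$$\delta r_k\leq kx_k.$$
Thus $r_1\leq1/\delta$ and $r_{k+1}=r_k-x_k\leq(1-\delta/k)r_k$, whence
$r_k\leq k^{-\delta}/\delta$. As the $x_k$ are non-increasing,
\begin{equation}\label{bound}
x_k\leq\frac2k\,r_{\lceil k/2\rceil}\leq
\frac1\delta\left(\frac2k\right)^{1+\delta}.
\end{equation}
This bound is independent of $n$.

Denote the numbers just constructed by $x_k^{(n)}$, and let $n\to\infty$
along a subsequence on which every $x_k^{(n)}$ has a limit $x_k$. The
limits are non-increasing and satisfy (\ref{bound}), and $x_1=1$. If
$x_k>0$, then $x_k^{(n)}>x_n^{(n)}$ for large $n$, because
$x_n^{(n)}\to0$. So the $k$-th inequality is eventually an equality, and
(\ref{voros}) holds for this $k$ by dominated convergence, in view of
(\ref{bound}) and $\varphi(t)=O(t)$. Comparing (\ref{voros}) with
(\ref{gap}), we see that no $x_k$ can be the last positive term. Hence all
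$x_k$ are positive, and by (\ref{voros}) they are distinct. This proves
the lemma.
\vspace{.1in}

\noindent
{\bf 3. The functional equation. Proof of Theorem 1.}
\vspace{.1in}

The parameter $\gamma$ below will be $0$ in Theorem 1 and $\alpha/2$ in
Theorem 2.
\vspace{.1in}

\noindent
{\bf Proposition.} {\em Let $0<\alpha\leq\pi/3$, $\omega=e^{i\alpha}$ and
$-\pi/3<\gamma<\pi/3$. Suppose that
\begin{equation}\label{f}
f(\lambda)=\prod_{k=1}^\infty(1+x_k\lambda),\quad x_k>0,
\end{equation}
has order less than $1$, and that
\begin{equation}\label{TQ}
e^{i\gamma}f(\omega^2\lambda)+e^{-i\gamma}f(\omega^{-2}\lambda)
=C(\lambda)f(\lambda),
\end{equation}
where $C$ is entire and has no negative zeros. Then each of the functions
$C$ and
$$D(\lambda)=C(\omega^{-1}\lambda)C(\omega\lambda)-1$$
has infinitely many zeros, all of them positive.}
\vspace{.1in}

{\em Proof.} For real $x$ and $\theta$ we have
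\begin{equation}\label{basic}
|1+xe^{-i\theta}\lambda|^2-|1+xe^{i\theta}\lambda|^2
=4x\sin\theta\,\Ima\lambda.
\end{equation}
If $\Ima\lambda>0$ and $0<\theta\leq\pi$, then $e^{-i\theta}\lambda$ is
not negative, so
\begin{equation}\label{mono}
|f(e^{i\theta}\lambda)|\leq|f(e^{-i\theta}\lambda)|\neq0,
\quad\mbox{with strict inequality if }\theta<\pi.
\end{equation}
With $\theta=2\alpha$ this shows that $C$ has no zeros in the upper
half-plane. Since $C$ is real on the real line and $C(0)=2\cos\gamma>1$,
all its zeros are positive. There are infinitely many of them: for $t>0$
we have $C(t)f(t)=2\Rea(e^{i\gamma}f(\omega^2t))$, and the continuous
argument $\sum_k\Arg(1+x_k\omega^2t)$ of $f(\omega^2t)$ tends to $\infty$
with $t$, its terms being positive and tending to $2\alpha$. As an entire
quotient of functions of order less than $1$, the function $C$ has order
less than $1$, and Hadamard's theorem gives
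\begin{equation}\label{C}
C(\lambda)=C(0)\prod_{k=1}^\infty(1-\lambda/a_k),\quad a_k>0.
\end{equation}

Write $f_j=e^{ij\gamma/2}f(\omega^j\lambda)$ and $C_j=C(\omega^j\lambda)$.
Then (\ref{TQ}) becomes $C_jf_j=f_{j-2}+f_{j+2}$, and so
\begin{equation}\label{key}
D(\lambda)f_{-1}=C_1(f_{-3}+f_1)-f_{-1}=C_1f_{-3}+f_3.
\end{equation}
Suppose that $D(\lambda)=0$ and $\Ima\lambda>0$. Then $C_1C_{-1}=1$,
while $|C_1|>|C_{-1}|$ by (\ref{C}) and (\ref{basic}). Hence $|C_1|>1$.
Now (\ref{mono}) with $\theta=3\alpha\leq\pi$ gives $|C_1f_{-3}|>|f_3|$,
which contradicts (\ref{key}). Since $D$ is real on the real line, its
zeros are real. They are positive, because for $t\geq0$ formula (\ref{C})
and $\Rea\omega>0$ give
$$D(-t)+1=|C(-\omega t)|^2\geq C(0)^2>1.$$
Finally, $D+1$ has infinitely many zeros, so $D$ is transcendental. Being
of order less than $1$, it has infinitely many zeros too. This proves the
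Proposition.
\vspace{.1in}

{\em Proof of Theorem 1.} Define $f$ by (\ref{f}) with the $x_k$ of
Lemma 1. Its order is at most $1/(1+\delta)$. For $t>0$,
$$f(-\omega^2t)+f(-\omega^{-2}t)=2|f(-\omega^{-2}t)|\cos\psi(t),
\quad\mbox{where}\quad\psi(t)=\sum_{j=1}^\infty\varphi(x_jt).$$
We have $\psi(0)=0$, $\psi'>0$, and $\psi(1/x_k)=\pi(k-1/2)$ by
(\ref{voros}). So the negative zeros of
$f(\omega^2\lambda)+f(\omega^{-2}\lambda)$ are simple and are exactly the
zeros $-1/x_k$ of $f$, which are also simple. Thus the Proposition applies
with $\gamma=0$. The function $-D$ has infinitely many zeros, all on
$L_0$, and its $1$-points are the points $\omega^{\pm1}a_k\in L_{\pm1}$.
\vspace{.1in}

\noindent
{\bf 4. Proof of Theorem 2.}
\vspace{.1in}

Put $p=(m+2)/2$, $\alpha=\pi/p\leq\pi/3$ and $\omega^s=e^{is\alpha}$. For
$y(z)=w(-iz)$ the problem reads
\begin{equation}\label{ode}
y''=(\lambda-z^m)y,\qquad y(z)\to0\quad\mbox{as}\quad z\to\infty,\;\;
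\arg z=\pm3\alpha/2.
\end{equation}
We regard solutions of $y''=(\lambda\pm z^m)y$ as functions on the Riemann
surface of the logarithm. Picard iteration starting at $0$ shows that $y$
and $y'$ have limits at $0$ which do not depend on $\arg z$.

The next lemma is the classical Liouville--Green construction
\cite[Ch.~6]{O}. We need it in a single closed sector only.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em The equation $y''=(z^m+\lambda)y$ has a solution
$u(z,\lambda)$ such that
\begin{equation}\label{as}
u\sim z^{-m/4}e^{-z^p/p},\quad u'\sim-z^{m/2}u,\qquad z\to\infty,\quad
|\arg z|\leq\alpha/2,
\end{equation}
and $u(0,\lambda)$, $u'(0,\lambda)$ are real entire functions of order
less than $1$.}
\vspace{.1in}

{\em Proof.} Let $b=m(m+4)/16$ and $q(s)=(\lambda-bs^{-2})s^{-m/2}$.
Differentiation shows that $u=z^{-m/4}e^{-z^p/p}h$ is a solution if
$$h(z)=1+\frac12\int_z^\infty\left(1-e^{2(z^p-s^p)/p}\right)q(s)h(s)\,ds,$$
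where we integrate along the ray through $z$. For $|\arg z|\leq\alpha/2$
the exponential has modulus at most $1$. So the $n$-th term of the series
of successive approximations is bounded by $Q(|z|)^n/n!$, where
$$Q(r)=\int_r^\infty(|\lambda|+bt^{-2})t^{-m/2}dt.$$
The sum $h$ is analytic in the sector, continuous up to its sides, entire
in $\lambda$, and real for $z>0$ and real $\lambda$. From the equation and
its derivative we get
$$|h-1|\leq e^{Q(|z|)}-1,\qquad|z^{-m/2}h'|\leq e^{Q(|z|)}-1,$$
and (\ref{as}) follows. Continuing $u$ to $0$ along the positive ray, we
see that $u(0,\lambda)$ and $u'(0,\lambda)$ are real entire functions.

To estimate them, let $R=|\lambda|^{1/m}\geq1$. Then $Q(R)=O(R^p)$, so
the quantity $R^{m/2}|u|+|u'|$ is at most $\exp O(R^p)$ at the point $R$.
On $[0,R]$ we have $|t^m+\lambda|\leq2R^m$, so by Gronwall's inequality
this quantity changes there by a factor of at most $\exp(2R^p)$. As
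$R^p=|\lambda|^{1/2+1/m}$, the lemma is proved.
\vspace{.1in}

The second solution $u\int u^{-2}dt$ is unbounded on the positive ray by
(\ref{as}), so only multiples of $u$ tend to $0$ there. Multiplying the
equation for $u(t,\mu)$ by $\overline u$ and integrating by parts, we
obtain
\begin{equation}\label{green}
-\overline{u(0,\mu)}\,u'(0,\mu)=A+\mu B,
\end{equation}
where $A=\int_0^\infty(|u'|^2+t^m|u|^2)\,dt>0$ and
$B=\int_0^\infty|u|^2dt>0$. Thus the zeros of $u(0,\cdot)$ are negative.
Up to sign, they are the Dirichlet eigenvalues of $-d^2/dt^2+t^m$ on
$(0,\infty)$. There are infinitely many, as for any continuous potential
tending to $+\infty$ \cite[Ch.~V]{T}. By Hadamard's theorem,
$f(\lambda)=u(0,\lambda)/u(0,0)$ has the form (\ref{f}).

For integer $j$, the function
$$y_j(z)=\omega^{j/4}u(\omega^{-j/2}z,\omega^j\lambda)$$
solves $y''=(\lambda+(-1)^jz^m)y$, and its multiples are the only
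solutions tending to $0$ on the ray $\arg z=j\alpha/2$. Hence the
eigenvalues of (\ref{ode}) are the zeros of $W_{-3,3}$, where
$W_{j,k}(\lambda)=y_jy_k'-y_j'y_k$ for $j,k$ of the same parity. By
definition, $W_{j+1,k+1}(\lambda)=W_{j,k}(\omega\lambda)$. As
$t\to+\infty$, (\ref{as}) gives
$$y_{\pm1}(t)\sim t^{-m/4}e^{\pm i(t^p/p+\pi/4)},\qquad
y_{\pm1}'(t)\sim\pm it^{m/2}y_{\pm1}(t).$$
So $W_{-1,1}=2i$, and therefore $W_{j,j+2}=2i$ for all $j$. With the
entire function $C=W_{-2,2}/(2i)$ we now have
$$y_{j-2}+y_{j+2}=C(\omega^j\lambda)y_j,$$
since both sides have the same Wronskians with $y_j$ and with $y_{j-2}$.
For $j=0$ and $z=0$ this is (\ref{TQ}) with $\gamma=\alpha/2$. For
$j=\pm1$ it expresses $y_{\pm3}$ through $y_{\pm1}$, and yields
$W_{-3,3}=2iD$.

It remains to check that $C$ has no negative zeros. For this we use
(\ref{green}); compare \cite[Lemma 3.3]{R}. If $\lambda$ is real, then
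$y_{-2}(0)$ and $y_{-2}'(0)$ are the conjugates of $y_2(0)$ and
$y_2'(0)$. Taking $\mu=\omega^2\lambda$ in (\ref{green}), we find
$$C(\lambda)=\Ima\left(\overline{y_2(0)}\,y_2'(0)\right)
=-\Ima\left(\omega^{-1}A+\omega\lambda B\right)=(A-\lambda B)\sin\alpha,$$
which is positive for $\lambda\leq0$. By the Proposition, all zeros of $D$
are positive, and Theorem 2 follows.

\begin{thebibliography}{99}
\bibitem{A} A. Avila, Convergence of an exact quantization scheme,
Comm. Math. Phys. 249 (2004), 305--318.
\bibitem{BBM} C. Bender, S. Boettcher and P. Meisinger, PT-symmetric
quantum mechanics, J. Math. Phys. 40 (1999), 2201--2229.
\bibitem{BE} W. Bergweiler and A. Eremenko, Radially distributed values
and normal families, II, arXiv:1809.04842.
\bibitem{BEH} W. Bergweiler, A. Eremenko and A. Hinkkanen, Entire
functions with two radially distributed values, arXiv:1509.03283.
\bibitem{DDT} P. Dorey, C. Dunning and R. Tateo, Spectral equivalences,
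Bethe ansatz equations, and reality properties in PT-symmetric quantum
mechanics, J. Phys. A 34 (2001), 5679--5704.
\bibitem{E} A. Eremenko, Entire functions, PT-symmetry and Voros's
quantization scheme, arXiv:1510.02504.
\bibitem{EG} A. Eremenko and A. Gabrielov, PT-symmetric eigenvalues for
homogeneous potentials, arXiv:1711.06910.
\bibitem{O} F. W. J. Olver, Asymptotics and special functions, Academic
Press, New York, 1974.
\bibitem{R} T. Ramond, Odd PT-symmetric oscillators: counting and reality
of the spectrum through cross-ratios, arXiv:2612.06010.
\bibitem{Shin} K. C. Shin, The potential $(iz)^m$ generates real
eigenvalues only, under symmetric rapid decay conditions,
arXiv:hep-ph/0207251.
\bibitem{Sib} Y. Sibuya, Global theory of a second order linear ordinary
differential equation with a polynomial coefficient, North-Holland,
Amsterdam, 1975.
\bibitem{T} E. C. Titchmarsh, Eigenfunction expansions associated with
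second-order differential equations, Part I, 2nd ed., Clarendon Press,
Oxford, 1962.
\bibitem{V} A. Voros, Exact quantization condition for anharmonic
oscillators (in one dimension), J. Phys. A 27 (1994), 4653--4661.
\end{thebibliography}
\end{document}
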